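\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title[Beurling primes with RH and evenly distributed integers]{Beurling Generalized Primes with the Riemann Hypothesis and Evenly Distributed Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, unconditionally, a discrete Beurling number system such that, for some $a>0$ and every $\eps>0$,
$$
\psi(x)=x+O(x^{1/2+\eps})
$$
and
$$
N(x+h)-N(x)=ah+O(x^{\eps})\ ,\ \ \ 0\leq h\leq\sqrt{x}\ .
$$
Moreover, $N(x)=ax+O(x^{\eps})$ holds on a sequence of ranges that may be taken as long as one wishes. The primes are the points of a random process whose intensity depends on its own past. We also prove a short interval form of Hilberdink's theorem, which shows that the exponent $1/2$ in the first estimate cannot be lowered for any system that satisfies the second one.
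\end{abstract}
\maketitle

\section{Introduction}
How evenly can Beurling's generalized integers be distributed when their primes obey the Riemann hypothesis? We shall show, without any unproved assumption, that they can be almost as regular as the rational integers in every interval $[x,x+\sqrt x]$.

Let $P$ be a system of generalized primes $1<p_1\leq p_2\leq\dots$, with $p_k\to\infty$. Its generalized integers are the products of these numbers, counted with multiplicity. We write $\pi$ and $N$ for the counting functions of the primes and the integers, $\zeta$ for the zeta function of the system, and
$$
\psi(x)=\sum_{p_k^{j}\leq x}\log p_k\ ;
$$
see \cite{beurling,DZ}. Mild information on $N(x)-ax$ gives Chebyshev estimates \cite{diamond,vindas,TV}, and slightly more gives the prime number theorem \cite{beurling}. At the other end of the scale one considers
\begin{equation}
\label{eqab}
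\psi(x)=x+O(x^{\alpha+\eps})\ \ \ \mbox{and}\ \ \ N(x)=ax+O(x^{\beta+\eps})\ \ \ (a>0)\ ,
\end{equation}
for all $\eps>0$. The rational integers have $\beta=0$, and the Riemann hypothesis (RH) says that they have $\alpha=1/2$. The zero-free half-plane of the recent preprint \cite{quasi} corresponds to $\alpha=7/8$.

It is natural to ask whether RH can be proved for \emph{some} system with very regular integers. Zhang \cite{zhang}, using the probabilistic method of Diamond, Montgomery and Vorhauer \cite{DMV}, found a system with $\alpha=\beta=1/2$. Broucke and Vindas \cite{BV} reached $\alpha=0$ and $\beta=1/2$, and Hilberdink \cite{hilberdink} proved that $\max\{\alpha,\beta\}\geq1/2$ always holds. The bounds for $N$ in these examples say nothing about intervals of length $\sqrt x$. The systems with $\beta<1/2$ in \cite{BDR,olofsson,pavlenkov} are modifications of the rational primes, and what is known about their primes depends on the zeros of the Riemann zeta function.

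Our main result states that, in a suitable system with RH, all but $O(x^{\eps})$ of the remainder of $N$ is a smooth and slowly varying function, which furthermore vanishes on very long ranges.

\begin{theorem}
\label{th1} Let $F$ be any function with $F(x)\geq x$. There are a system of generalized primes, a constant $a>0$, a sequence $Y_i\to\infty$ and a function $R\in C^{\infty}[1,\infty)$ such that, for all $\eps>0$ and all integers $m\geq0$,
\begin{equation}
\label{eqRH}
\psi(x)=x+O(x^{1/2+\eps})\ ,
\end{equation}
\begin{equation}
\label{eqN}
N(x)=ax+R(x)+O(x^{\eps})\ ,\ \ \ \ R^{(m)}(x)=O(x^{1/2-m+\eps})\ ,
\end{equation}
and $R=0$ on each interval $[Y_i,F(Y_i)]$.
\end{theorem}

\begin{corollary}
\label{cor} There is a system that satisfies $(\ref{eqRH})$ and, for all $\eps>0$,
\begin{equation}
\label{eqshort}
N(x+h)-N(x)=ah+O(x^{\eps})\ ,\ \ \ x\geq1\ ,\ \ 0\leq h\leq\sqrt{x}\ .
\end{equation}
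It also satisfies $N(x)=ax+O(x^{\eps})$ on a set of upper logarithmic density one.
\end{corollary}
\begin{proof}
Take $F(x)=e^{x}$, and apply the mean value theorem to $R$.
\end{proof}

The estimate (\ref{eqshort}) yields only $\beta=1/2$, so Hilberdink's theorem places no restriction on $\alpha$ here. Nevertheless, RH is the best possible behavior for the primes of such a system.

\begin{theorem}
\label{th2} If a system satisfies $(\ref{eqshort})$ for some $a>0$ and all $\eps>0$, then $\psi(x)=x+O(x^{\alpha})$ is false for every $\alpha<1/2$.
\end{theorem}

Thus the least $\alpha$ compatible with (\ref{eqshort}) is exactly $1/2$, and it is attained. We have not been able to dispense with $R$, and we do not settle whether a system with $\alpha=1/2$ and $\beta<1/2$ can be constructed unconditionally. Corollary \ref{cor} reaches the threshold of that problem: extending the range in (\ref{eqshort}) to $h\leq x^{1/2+\delta}$ would give $\beta=1/2-\delta$ by summation.

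We prove Theorem \ref{th1} in Section \ref{s2}. The use of random primes, and of exponential sums like that of Lemma \ref{l1}, comes from \cite{DMV,zhang,BV}. In those works the primes are drawn from a distribution fixed in advance. Here their density at $x$ is computed from the earlier primes by an exact convolution identity, in such a way that it cancels the fluctuations of the integers. One such correction changes $\psi$ by $O(x^{\theta})$ with a fixed $\theta>1/2$. To reach RH we pass through infinitely many corrections, and $R$ records the transitions. Theorem \ref{th2} is proved in Section \ref{s3}; its last step follows Hilberdink's mean square argument \cite{hilberdink}.

\subsection{Notation}
We use the multiplicative convolution $\ast$ of locally finite measures on $[1,\infty)$ and its exponential $\exp^{\ast}$ \cite{DZ}. The unit mass at $u$ is $\delta_u$. A function $f$ is identified with $f(x)\dd x$, so that
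$$
(\mu\ast f)(x)=\int f(x/u)u^{-1}\dd\mu(u)\ .
$$
The operator $\D=x\,\dd/\dd x$ satisfies $\D(\mu\ast f)=\mu\ast\D f$ if $f$ is smooth and vanishes near $1$. We write $s=\sigma+it$ and $\hat\mu(s)=\int u^{-s}\dd\mu(u)$, and keep this symbol for analytic continuations. With
$$
\dd\Pi=\sum_{p\in P}\sum_{j\geq1}\frac{\delta_{p^j}}{j}\ \ \ \mbox{and}\ \ \ \ell(x)=\frac{1-1/x}{\log x}\ ,
$$
one has $\dd N=\exp^{\ast}(\dd\Pi)$ and $\exp^{\ast}(\ell)=\delta_1+\dd x$.

We fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and put $\omega(u)=\chi(2u)-\chi(u)$. Then $\omega$ is supported in $[1/2,2]$ and $\sum_{j\geq1}\omega(u/2^j)=\chi(u)$. Finally, $|I|$ is the length of an interval and $\|\cdot\|_k$ is the $L^k$-norm of a random variable.

\section{Proof of Theorem \ref{th1}}\label{s2}
Let $\mathcal{Z}$ be a Poisson process of unit rate on $[2,\infty)\times[0,1]$, filtered by the first coordinate. By an \emph{intensity} we mean a predictable process $\lambda:[2,\infty)\to[0,1]$, extended by $0$ to $[1,2)$. It determines the random primes
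$$
P=\{p:\ (p,z)\in\mathcal{Z}\mbox{ for some }z\leq\lambda(p)\}\ ,
$$
and $\pi(x)-\int_2^x\lambda(u)\dd u$ is a martingale. The objects that belong to $\lambda=1$ are denoted by $P^+$, $\pi^+$ and $N^+$. Set
$$
\nu=\dd\Pi-\lambda\ ,\ \ \ M=\exp^{\ast}(\nu)\ ,\ \ \ K=\exp^{\ast}(-\nu)\ ,\ \ \ M^+=\dd N^+\ast\exp^{\ast}(\mathbf{1}_{[2,\infty)})\ .
$$
Clearly $|M|\leq M^+$ and $|K|\leq M^+$. We begin with two estimates that are uniform in $\lambda$. This uniformity will allow us to choose $\lambda$ at the very end.

\begin{lemma}
\label{l1} There is an absolute constant $C$ such that, for each intensity, with probability at least $3/4$,
\begin{equation}
\label{eq21}
\left|\int_{[1,x]}u^{-it}\dd\nu(u)\right|\leq C\sqrt{x\log(x+|t|)}\ \ \ \mbox{for all }x\geq2\ ,\ t\in\mathbb{R}\ .
\end{equation}
\end{lemma}
\begin{proof}
We use Bernstein's inequality for martingales \cite[Lemma 2.1]{geer}. If a real martingale starts at $0$, has jumps of size at most $1$ and has predictable variation at most $v$, then its modulus at a given time exceeds $z$ with probability at most $2\exp(-z^2/(2v+2z))$.

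Let $n\geq2$ be an integer, $t\in n^{-2}\mathbb{Z}$, $L=\log(n+|t|)$ and $A\geq1$. The real and imaginary parts of $\int_2^n u^{-it}(\dd\pi-\lambda\,\dd u)$ are then at most $A(\sqrt{nL}+L)$ in modulus, except with probability $4(n+|t|)^{-A/4}$. The sum of these probabilities over $n$ and $t$ is less than $1/8$ if $A$ is large. The same applies to $P^+$, and with $t=0$ it gives $\pi^+(x)=x+O(\sqrt{x\log x})$.

The last estimate lets us pass from the grid to all $x$ and $t$, and it shows that the higher prime powers contribute $O(\sqrt x)$. If $L\leq n$ we have $L\leq\sqrt{nL}$, and otherwise the trivial bound $O(x)$ suffices.
\end{proof}

\begin{lemma}
\label{l2} There is a non-decreasing function $B$, with $1+\log X\leq B(X)\ll_{\eps}X^{\eps}$ for all $\eps>0$, such that, for each intensity, with probability at least $3/4$,
\begin{equation}
\label{eq22}
M^+(I)\leq B(X)(1+|I|)\ \ \ \mbox{and}\ \ \ |M(I)|\leq B(X)(1+|I|)^{3/4}
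\end{equation}
for all $X\geq1$ and all intervals $I\subset[1,X]$.
\end{lemma}
\begin{proof}
Let $X\geq2$, and let $k\geq2$ be an integer. Constants may depend on $k$ and $\eps$. Denote by $S$ the supremum of $M^+(I)$ over the intervals $I\subset(0,X]$ with $|I|\leq1$. We first show that
\begin{equation}
\label{eq23}
\|S\|_k\ll X^{\eps}\ .
\end{equation}

Let $Z_x=\sum_{m\leq x}1/m$, the sum being over the integers of $P^+$. Since $P^+$ is a Poisson process, Rankin's trick gives
$$
\EE Z_x^k\leq x^{\eps}\exp\left(\int_2^{\infty}\big((1-p^{-1-\eps/k})^{-k}-1\big)\dd p\right)\ll x^{\eps}\ .
$$
Let $N_y(I)$ count the integers of $P^+$ in $I$ that have no prime factor above $y$, and put $g(y,I)=\EE N_y(I)^k$. This is finite because $N^+(x)\leq xZ_x$.

Suppose that $I\subset(0,x]$, $x\geq1$ and $|I|\leq1$. When $y$ passes a prime $p$, the count $N_y(I)$ jumps by $D_p=\sum_{j\geq1}N_{p-}(I/p^j)$. Hence, by the compensation formula,
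$$
g(y,I)\leq\mathbf{1}_I(1)+2^k\,\EE\int_2^y\big(N_y(I)^{k-1}D_p+D_p^k\big)\dd p\ .
$$
The set of $p\geq2$ with $p^jm\in I$ has measure at most $2^{1-j}|I|/m$, so $\int_2^{\infty}D_p\,\dd p\leq2|I|Z_x$. Young's and H\"older's inequalities now yield
$$
g(y,I)\leq2\cdot\mathbf{1}_I(1)+C|I|x^{\eps}+C\int_2^y\sum_{j\geq1}j^{2k}g(p,I/p^j)\,\dd p\ .
$$
Since $g$ vanishes for intervals inside $(0,1)$, induction on $\lfloor\log_2x\rfloor$ gives
$$
g(y,I)\leq2\cdot\mathbf{1}_I(1)+C'|I|x^{\eps}\exp\left(C''\int_2^yp^{-1-\eps}\dd p\right)\ .
$$
Indeed, the indicator terms contribute $O(|I|)$ to the preceding integral, which fixes $C'$, and we choose $C''$ so that $C\sum_jj^{2k}p^{-j(1+\eps)}\leq C''p^{-1-\eps}$ for $p\geq2$.

Let $S_0$ be the largest number of integers of $P^+$ in a subinterval of $(0,X]$ of length one. We have shown that $\EE S_0^k\ll X^{1+\eps}$. As $k$ is arbitrary, $\|S_0\|_k\ll X^{\eps}$. The measure $\exp^{\ast}(\mathbf{1}_{[2,\infty)})-\delta_1$ has density at most $\sum_{n\geq1}(\log x)^{n-1}/(n!(n-1)!)\ll x^{\eps}$. Thus $S\ll S_0+X^{\eps}Z_X$, and (\ref{eq23}) follows.

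We turn to $M$. Put
$$
M_y=\exp^{\ast}\Big(\sum_{p\in P,\ p\leq y}\ \sum_{j\geq1}\frac{\delta_{p^j}}{j}-\lambda\mathbf{1}_{[2,y]}\Big)\ ,
$$
so that $|M_y|\leq M^+$, and $M_X=M$ on $[1,X]$. Let $\Theta$ be the least number such that $\|M_y(I)\|_k\leq\Theta l^{3/4}$ whenever $y\geq2$, $1\leq l\leq X$, $I\subset(0,X]$ and $|I|\leq l$. It is finite by (\ref{eq23}). Fix such $I$ and $l$, and now write $D_p=\sum_{j\geq1}M_{p-}(I/p^j)$. For $y\geq y_0\geq2$,
\begin{equation}
\label{eq24}
M_y(I)=M_{y_0}(I)+\int_{y_0}^yD_p\,(\dd\pi(p)-\lambda(p)\dd p)+\int_{y_0}^y\sum_{j\geq2}M_{p-}(I/p^j)\lambda(p)\,\dd p\ .
\end{equation}
By Kunita's inequality \cite[Theorem 4.4.23]{applebaum}, the $L^k$-norm of the martingale term is
\begin{equation}
\label{eq25}
\ll\left\|\Big(\int_{y_0}^{\infty}D_p^2\,\dd p\Big)^{1/2}\right\|_k+\left\|\Big(\int_{y_0}^{\infty}|D_p|^k\,\dd p\Big)^{1/k}\right\|_k\ .
\end{equation}

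For $p^j\leq l$ we use $\|M_{p-}(I/p^j)\|_k\leq\Theta(l/p^j)^{3/4}$. By Minkowski's inequality, these terms contribute $O(\Theta l^{3/4}y_0^{-1/4})$ to (\ref{eq25}) and to the norm of the last integral in (\ref{eq24}).

For $p^j>l$ we have $|M_{p-}(I/p^j)|\leq M^+(I/p^j)\leq S$, and
$$
\int_{p^j>l}M^+(I/p^j)\,\dd p\leq l^{1/j}\int_{[1,X]}\frac{\dd M^+(m)}{m}\ll l^{1/j}S\log X\ .
$$
Only $j\leq\log_2X$ can occur, so these terms contribute $O(X^{\eps}l^{1/2})$, by (\ref{eq23}).

Finally, for $y\leq y_0$,
$$
|M_y(I)|\leq X^{\eps}e^{y_0}\prod_{p\in P^+,\ p\leq y_0}(1-p^{-\eps})^{-1}\ ,
$$
and the product has finite moments. Altogether, $\Theta\leq Cy_0^{-1/4}\Theta+O_{y_0}(X^{\eps})$. Taking for $y_0$ a large constant, we obtain $\Theta\ll X^{\eps}$.

Every interval in $[1,X]$ is the union of at most two intervals of length at most one and of one of $O(X^2)$ intervals with integer endpoints. Since $k$ is arbitrary, the least random number that can replace $B(X)$ in (\ref{eq22}), for a given $X$, has expectation $O(X^{\eps})$, uniformly in $\lambda$. Let $b(X)\geq1$ be the supremum of this expectation over all intensities. By Markov's inequality, we may take $B(X)=8(n+1)^2b(2^n)$ with $n=\lceil\log_2X\rceil$.
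\end{proof}

Call an outcome \emph{good} if (\ref{eq21}) and (\ref{eq22}) hold. For good outcomes, partial summation shows that $\hat\nu$ is analytic in $\sigma>1/2$, and that $\hat\nu(s)\ll_{\eps}\sqrt{\log(2+|t|)}$ for $\sigma\geq1/2+\eps$. Therefore
\begin{equation}
\label{eq26}
\hat M(s),\ \hat K(s)\ll_{\eps}(1+|t|)^{\eps}\ ,\ \ \ \sigma\geq1/2+\eps\ .
\end{equation}

We now define the corrections. For $j\geq2$ set
$$
h_j=\min\{2^j,B(2^{10j})^{24}\}\ ,\ \ \ T_j=2^j/h_j\ ,\ \ \ \phi_j(v)=T_j\chi'(T_j\log v)\ ,
$$
$$
U_j=\big(\omega(u/2^j)\,\dd M(u)\big)\ast\phi_j\ .
$$
The kernel $\phi_j$ is supported in $[e^{1/T_j},e^{2/T_j}]$, and $\int\phi_j(v)\dd v/v=1$. So $U_j$ is a smooth function supported in $[2^{j-1},2^{j+4}]$. It is obtained by spreading a dyadic piece of $M$ forward over a distance $O(h_j)$, and $h_j\ll 2^{\eps j}$. For $J\geq2$ put
$$
W_J=K\ast\sum_{j\geq J}U_j\ \ \ \mbox{and}\ \ \ G_J=-\sum_{n\geq1}\frac{W_J^{\ast n}}{n}\ .
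$$
These sums are locally finite, and they define smooth functions that vanish on $[1,2]$. Since $\exp^{\ast}(G_J)=\delta_1-W_J$ and $M\ast K=\delta_1$, we arrive at the basic identity
\begin{equation}
\label{eq27}
\exp^{\ast}(\nu+G_J)=M-\sum_{j\geq J}U_j\ .
\end{equation}

\begin{lemma}
\label{l3} Let $1/2<\theta<3/4$. There is $J(\theta)$ such that the following hold for $J,J'\geq J(\theta)$, for every intensity and every good outcome:
\begin{enumerate}
\item[(a)] $\int_1^xG_J(u)\dd u\ll x^{\theta}$;
\item[(b)] $\D^m(G_J-G_{J'})(x)\ll x^{\theta-1}$ for each $m\geq0$;
\item[(c)] $G_J(x)\ll(\log x)^{-3}$;
\item[(d)] the distribution function of $\exp^{\ast}(\ell+\nu+G_J)$ is $b_Jx+O(x^{\eps})$, where $b_J\ll1$.
\end{enumerate}
The implied constants depend at most on $\theta,J,J',m$ and $\eps$.
\end{lemma}
\begin{proof}
Mellin inversion and (\ref{eq26}) give, for $1/2\leq\sigma\leq2$,
$$
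\int\omega(u/2^j)u^{-s}\dd M(u)\ll2^{j(1/2-\sigma+\eps)}(1+|t|)^{\eps}\ .
$$
Also $\hat\phi_j(s)=\int e^{(1-s)w/T_j}\chi'(w)\dd w\ll_A(1+|t|/2^j)^{-A}$ for every $A$, because $1\leq T_j\leq2^j$. After renaming $\eps$, we conclude that, for $1/2+2\eps\leq\sigma\leq2$,
\begin{equation}
\label{eq28}
\hat K(s)\hat U_j(s)\ll_{\eps,A}2^{j(1/2-\sigma+\eps)}(1+|t|/2^j)^{-A}\ ,
\end{equation}
\begin{equation}
\label{eq29}
\hat W_J(s)\ll_{\eps}(2^J+|t|)^{1/2-\sigma+\eps}\ .
\end{equation}

We also need a pointwise bound. The function $u\mapsto\omega(u/2^j)\phi_j(x/u)/u$ has total variation $O(1/h_j)$, and it is supported in an interval of length $O(h_j)$. So (\ref{eq22}) yields
\begin{equation}
\label{eq210}
U_j(x)\ll B(2^{j+1})h_j^{-1/4}\ll B(2^{10j})^{-5}\ .
\end{equation}
In particular, $\int|W_J(x)|x^{-2}\dd x\ll2^{-J}$. Choose $J(\theta)$ so large that, for $J\geq J(\theta)$, this integral is at most $1/2$ and $|\hat W_J|\leq1/2$ in the strip $\theta\leq\sigma\leq2$. Then $\hat G_J=\log(1-\hat W_J)$ converges absolutely on $\sigma=2$ and continues analytically to the strip.

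By (\ref{eq29}), $\hat G_J(s)/s$ is integrable on $\sigma=\theta$, and Perron's formula gives (a). By (\ref{eq28}), $\hat G_J-\hat G_{J'}\ll|\hat W_J-\hat W_{J'}|$ decays faster than any power of $|t|$, and Mellin inversion gives (b).

For (c), the transform of $G_J+W_J+\frac12W_J^{\ast2}$ is $O(|\hat W_J|^3)=O((1+|t|)^{-11/10})$ in $9/10\leq\sigma\leq2$. This function is therefore $O(x^{-1/10})$. To estimate the two remaining terms, fix $x\geq2$ and write $W_J=V_1+V_2$, where $V_1$ collects the $K\ast U_j$ with $2^j\leq x^{1/10}$. Then
$$
W_J+\tfrac12W_J^{\ast2}=\left(V_1+V_1\ast W_J-\tfrac12V_1^{\ast2}\right)+\left(V_2+\tfrac12V_2^{\ast2}\right)\ .
$$
The transform of the first bracket is $O((1+|t|x^{-1/10})^{-2})$ in $3/4\leq\sigma\leq2$, so its value at $x$ is $O(x^{-1/4+1/10})$. On $[1,x]$, by (\ref{eq210}) and (\ref{eq22}),
$$
V_2\ll B(x)^{-5}\int_{[1,x]}\frac{\dd M^+(u)}{u}\ll B(x)^{-4}\log x\ll(\log x)^{-3}\ .
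$$
Hence $V_2^{\ast2}(x)\ll(\log x)^{-5}$, and (c) follows.

By (\ref{eq27}) and $\exp^{\ast}(\ell)=\delta_1+\dd x$, the distribution function in (d) equals
$$
x\int_{[1,x]}\Big(1-\chi\Big(\frac{u}{2^{J-1}}\Big)\Big)\frac{\dd M(u)}{u}+x\sum_{j\geq J}\int_{[1,x]}\omega\Big(\frac{u}{2^j}\Big)\left(\int_{x/u}^{\infty}\phi_j(v)\frac{\dd v}{v}\right)\frac{\dd M(u)}{u}\ .
$$
The first integral is a constant $b_J\ll1$ once $x\geq2^J$. In the sum, only $2^j\asymp x$ and $0\leq x-u\ll h_j$ contribute. The second term is thus $O(x^{\eps})$, by (\ref{eq22}).
\end{proof}

It remains to choose the intensity. Put $\eps_i=1/(20i)$ for $i\geq1$. Take integers $J_0\leq J_1\leq\dots$ with $J_{i-1}\geq J(1/2+\eps_i)$, and write $g_i=G_{J_i}$. We shall select non-random numbers $X_0,Y_1,X_1,Y_2,\dots$ in this order. Each will be sufficiently large in terms of its predecessors; in particular,
$$
X_0\geq2\ ,\ \ \ Y_i\geq2X_{i-1}\ ,\ \ \ X_i\geq(2F(Y_i))^3\ .
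$$
Set
$$
H_0=\chi(x/X_0)g_0\ ,\ \ \ H_i=\chi(x/X_i)(g_i-g_{i-1})\ \ (i\geq1)\ ,\ \ \ G=\sum_{i\geq0}H_i\ ,
$$
and, for $x\geq2$, let $\lambda(x)$ be the point of $[0,1]$ nearest to $\ell(x)+G(x)$.

This definition is not circular. If $U_j(x)\neq0$, then $T_j\leq2^j\leq2x$. So $U_j(x)$ depends only on the restriction of $\nu$ to $[1,xe^{-1/(2x)}]\subset[1,x-1/4]$, and the same is then true of $W_J(x)$ and $G(x)$. Hence $\lambda$ and $P$ are determined by $\mathcal Z$ in successive steps of length $1/4$, and $\lambda$ is an intensity. By Lemmas \ref{l1} and \ref{l2}, good outcomes exist. We fix one.

The constants in Lemma \ref{l3} depend neither on the intensity nor on the outcome. All the requirements on $X_i$ and $Y_i$ made below can therefore be imposed beforehand. We denote by $C_i$ any constant that depends only on $i$ and $X_0,\dots,X_{i-1}$.

On $[X_i,X_{i+1}]$, the function $G$ is a convex combination of $g_{i-1}$ and $g_i$, where $g_{-1}=0$. By Lemma \ref{l3}(c) we may thus arrange that $|G|\leq\ell/3$. Since $\ell<3/4$ on $[2,\infty)$, we get $\lambda=\ell+G$ there. In other words,
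\begin{equation}
\label{eq211}
\dd\Pi=\nu+\mathbf{1}_{[2,\infty)}\ell+G\ .
\end{equation}

We first count the primes. Let $i\geq1$. The sum $H_0+\dots+H_{i-1}$ equals $g_{i-1}$ beyond $2X_{i-1}$, and Lemma \ref{l3}(b) gives
\begin{equation}
\label{eq212}
|\D^mH_i(x)|\leq C_ix^{-1/2+\eps_i}\ ,\ \ \ 0\leq m\leq i\ .
\end{equation}
Using also Lemma \ref{l3}(a), we find that $|\int_1^xG|\leq C_ix^{1/2+\eps_i}\leq x^{1/2+2\eps_i}$ on $[X_i,X_{i+1}]$, if $X_i$ is large. By (\ref{eq21}) and (\ref{eq211}),
\begin{equation}
\label{eq213}
\Pi(x)=\int_1^x\ell(u)\dd u+O(x^{1/2+\eps})\ ,
\end{equation}
and (\ref{eqRH}) follows by partial summation.

We now count the integers. Let $N_i$ be the distribution function of
$$
\exp^{\ast}(\nu+\mathbf{1}_{[2,\infty)}\ell+H_0+\dots+H_i)\ ,
$$
extended by $0$ to $(0,1)$. Then $N=N_i$ on $[1,X_{i+1}]$. The exponent that defines $N_{i-1}$ differs from $\ell+\nu+g_{i-1}$ by a measure of total variation at most $C_i$. So Lemma \ref{l3}(d) gives
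\begin{equation}
\label{eq214}
N_{i-1}(x)=a_{i-1}x+E_{i-1}(x)\ ,\ \ \ |E_{i-1}(x)|\leq C_i\min\{x,x^{\eps_i}\}\ \ \ (x>0)\ ,
\end{equation}
with $|a_{i-1}|\leq C_i$. Choose $Y_i$ so that $|E_{i-1}(x)|\leq x^{2\eps_i}$ for $x\geq Y_i/2$.

Put $\gamma=1/2+2\eps_i$ and $f=\exp^{\ast}(H_i)-\delta_1$, a smooth function supported in $[X_i,\infty)$. We have $\D^m(H_i^{\ast n})=(\D^mH_i)\ast H_i^{\ast(n-1)}$ and $\int|H_i(u)|u^{-\gamma}\dd u\leq C_i$. Hence (\ref{eq212}) implies $|\D^mf(x)|\leq C_ix^{\gamma-1}$ for $m\leq i$. From $\dd N_i=\dd N_{i-1}\ast(\delta_1+f)$ we obtain
$$
N_i(x)=a_ix+E_{i-1}(x)+\rho_i(x)\ ,\ \ \ \rho_i(x)=\int_0^{\infty}E_{i-1}(y)\,\frac xy\,f\Big(\frac xy\Big)\frac{\dd y}{y}\ ,
$$
where $a_i=a_{i-1}(1+\hat f(1))$. All derivatives of $\rho_i$ fall on the smooth factor of the integrand. Thus $\rho_i$ is smooth, and (\ref{eq214}) yields
$$
|\D^m\rho_i(x)|\leq C_ix^{\gamma}\ \ \ (m\leq i)\ ,\ \ \ \ \ |a_i-a_{i-1}|\leq C_iX_i^{\gamma-1}\ .
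$$

Take $X_i$ so large that $C_i\leq2^{-i}X_i^{\eps_i}$ in these two bounds. Then $a=\lim a_i$ exists, and
\begin{equation}
\label{eq215}
|a-a_{i-1}|\leq X_i^{-1/2+3\eps_i}\leq X_i^{-1/3}\ .
\end{equation}
Let $R_i(x)=(a_i-a)x+\rho_i(x)$. For $x\leq X_i$ we have $N_i=N_{i-1}$, and so $R_i(x)=(a_{i-1}-a)x$. Consequently, on the whole of $[1,X_{i+1}]$,
\begin{equation}
\label{eq216}
N(x)=ax+R_i(x)+E_{i-1}(x)\ ,\ \ \ |\D^mR_i(x)|\leq2x^{1/2+3\eps_i}\ \ \ (m\leq i)\ .
\end{equation}
Moreover, by (\ref{eq215}) and $X_i\geq(2F(Y_i))^3$,
\begin{equation}
\label{eq217}
|N(x)-ax|\leq2x^{2\eps_i}\ ,\ \ \ Y_i/2\leq x\leq2F(Y_i)\ .
\end{equation}

Finally, define
$$
R(x)=\sum_{i\geq1}\chi\Big(\frac{x}{F(Y_i)}\Big)\Big(1-\chi\Big(\frac{2x}{Y_{i+1}}\Big)\Big)R_i(x)\ .
$$
The $i$th cutoff is supported in $[F(Y_i),Y_{i+1}]$ and equals $1$ on $[2F(Y_i),Y_{i+1}/2]$. On the rest of its support, $R_i(x)\ll x^{2\eps_i}$ by (\ref{eq216}) and (\ref{eq217}). Hence $R$ vanishes on each $[Y_i,F(Y_i)]$, and (\ref{eqN}) holds because $\eps_i\to0$. By (\ref{eq213}), $(s-1)\zeta(s)$ has a positive limit as $s\to1^+$, so $a>0$. This establishes Theorem \ref{th1}.

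\section{Proof of Theorem \ref{th2}}\label{s3}
Assume (\ref{eqshort}), and suppose that $\psi(x)=x+O(x^{\alpha})$ with $0\leq\alpha<1/2$. Write $E(x)=N(x)-ax$. Summing (\ref{eqshort}), we get
\begin{equation}
\label{eq31}
E(x+h)-E(x)\ll x^{\eps}(1+h/\sqrt x)\ ,\ \ \ 0\leq h\leq x\ ,
\end{equation}
and $E(x)\ll x^{1/2+\eps}$. So $(s-1)\zeta(s)$ is analytic and free of zeros in $\sigma>1/2$, and it has polynomial growth in each smaller half-plane. Littlewood's argument (\cite[\S 14.2]{titchmarsh}; see \cite{HL} for generalized primes) gives
\begin{equation}
\label{eq32}
\zeta(s)\ ,\ \ \frac1{\zeta(s)}\ ,\ \ \frac{\zeta'(s)}{\zeta(s)}\ll|t|^{\eps}\ ,\ \ \ \sigma\geq\frac12+\eps\ ,\ \ |t|\geq2\ .
\end{equation}

We have no continuation of finite order across $\sigma=1/2$, so we work with truncations. Let $k=2/(1/2-\alpha)$. For large $T$, set
$$
A(s)=\int\big(1-\chi(u/T^k)\big)u^{-s}\dd N(u)\ ,\ \ \ Q(s)=\int\big(1-\chi(u/T^k)\big)u^{-s}\dd\psi(u)\ .
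$$

\begin{lemma}
\label{l4} If $\eta>0$ is sufficiently small, then
$$
\int_T^{2T}|Q(1/2-\eta+it)|^2\dd t\ll T\log^2T\ .
$$
\end{lemma}
\begin{proof}
Let first $\sigma=1/2+\eta$ and $T/2\leq t\leq3T$. The continuation of $\int\chi(u/T^k)u^{-s}\dd u$ and its derivative are $O(1/T)$ there, since $\chi$ is smooth. Integration by parts then shows that
$$
Q(s)+\frac{\zeta'(s)}{\zeta(s)}\ll T^{1+k(\alpha-\sigma)}+T^{-1}\ll T^{-1}\ .
$$
In particular, $Q(s)\ll T^{\eps}$.

Likewise, $\zeta(s)-A(s)$ is, up to $O(1/T)$, the sum of the integrals $\int\omega(u/X)u^{-s}\dd E(u)$ over $X=2^jT^k$, $j\geq1$. Gallagher's lemma \cite{gallagher} states that, for a finite measure $\mu$,
$$
\int_{-V}^{V}|\hat\mu(it)|^2\dd t\ll V^2\int_0^{\infty}\big|\mu\big([x,xe^{1/V}]\big)\big|^2\frac{\dd x}{x}\ .
$$
Since $\sqrt X\geq T$, this and (\ref{eq31}) bound the $L^2(-3T,3T)$-norm of each integral by $O(X^{-\eta+\eps})$. The same holds with an extra factor $\log u$. Hence $\zeta-A$ and $\zeta'-A'$ have bounded norms in $L^2(T/2,3T)$.

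Consider the Dirichlet polynomial
$$
\Delta=A'+AQ=(A'-\zeta')+(A-\zeta)Q+\zeta\,(Q+\zeta'/\zeta)\ .
$$
Let $r(t)$ be the value of $|\Delta|+|\zeta-A|$ at $1/2+\eta+it$ if $T/2\leq t\leq3T$, and let it be $0$ otherwise. We have shown that $\int r^2\ll T^{\eps}$. Therefore, all $t\in[T,2T]$ outside a set of measure $O(T^{1/2+\eps})$ satisfy
\begin{equation}
\label{eq33}
r(t)+\int_{-\infty}^{\infty}\frac{r(t+\tau)}{(1+|\tau|)^2}\dd\tau\leq T^{-1/4}\ .
\end{equation}

In the rest of the proof, the constants in exponents $O(\eta)$ depend only on $k$. Each $D\in\{A,Q,\Delta\}$ has the form $\sum_{n\leq T^{3k}}c_nn^{-s}$, with $\sum|c_n|\leq T^{O(1)}$. For $|z|\leq30\eta$, multiply $e^{-zv}$ by a smooth cutoff that equals $1$ on $[0,3k\log T]$ and vanishes at distance $1$ from this interval. Fourier inversion gives, for every $m$,
$$
D(s+z)\ll_mT^{O(\eta)}\int_{-\infty}^{\infty}\frac{|D(s+i\tau)|}{(1+|\tau|)^m}\dd\tau\ .
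$$
We apply this at $s_0=1/2+\eta+it$, where $T\leq t\leq2T$. The range $|\tau|>T/2$ is negligible if $m$ is large. On the disc $|s-s_0|\leq30\eta$ we obtain $Q\ll T^{O(\eta)}$. If $t$ satisfies (\ref{eq33}), then by (\ref{eq32}) we also have, on the same disc,
$$
A\ll T^{O(\eta)}\ ,\ \ \ \Delta\ll T^{-1/4+O(\eta)}\ ,\ \ \ \mbox{and}\ \ \ |A(s_0)|\geq T^{-\eta}\ .
$$

Fix such a $t$. We use the following consequence of Cartan's minimum modulus theorem \cite[Chap.~I, Theorem 11]{levin}. If $f$ is analytic and $|f|\leq L|f(0)|$ in $|z|\leq30\eta$, then $|f|\geq L^{-C}|f(0)|$ on some circle about $0$ of radius between $3\eta$ and $4\eta$, where $C$ is absolute.

Thus $1/A\ll T^{O(\eta)}$ on such a circle about $s_0$, and $\Delta/A=o(1)$ there if $\eta$ is small. Since $A'/A=\Delta/A-Q$ and $Q$ is entire, the argument principle shows that $A$ has no zeros inside the circle. The Borel--Carath\'eodory inequality, applied to $\log(A/A(s_0))$, now gives $A'/A\ll\log T$ and $1/A\ll T^{O(\eta)}$ at the point $s_0-2\eta$. Hence $Q(1/2-\eta+it)\ll\log T$.

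The remaining values of $t$ contribute $O(T^{1/2+O(\eta)})$ to the integral.
\end{proof}

Let $Y$ be large, and put $S(t)=\int\omega(u/Y)u^{-it}\dd\psi(u)$. If $Y^2\leq T\leq Y^4$, Mellin inversion gives, for every $m$,
$$
S(t)\ll_m Y^{1/2-\eta}\int_{-\infty}^{\infty}\frac{|Q(1/2-\eta+it+i\tau)|}{(1+|\tau|)^m}\dd\tau\ .
$$
So Lemma \ref{l4} yields $\int_{5T/4}^{7T/4}|S(t)|^2\dd t\ll Y^{1-2\eta}T\log^2T$. We cover $[2Y^2,Y^4]$ by such intervals, with $T$ in geometric progression, and use the trivial bound $S(t)\ll Y$ for $|t|\leq2Y^2$. As $|S(-t)|=|S(t)|$, we obtain
$$
\int_{-Y^4}^{Y^4}|S(t)|^2\dd t\ll Y^{5-2\eta}\log^2Y\ .
$$
On the other hand, the Fej\'er kernel is non-negative, so we may keep only the diagonal terms in
$$
\int_{-Y^4}^{Y^4}\Big(1-\frac{|t|}{Y^4}\Big)|S(t)|^2\dd t\geq Y^4\sum_{p,\,j}(\log p)^2\,\omega\Big(\frac{p^j}{Y}\Big)^2\gg Y^5\ .
$$
The last step uses $\log p\geq\log p_1$ and $\psi(x)\sim x$. The two estimates are incompatible for large $Y$, which proves Theorem \ref{th2}.

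\end{document}
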